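\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{palatino}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\PP{{\cal P}}
\def\OO{{\cal O}}
\def\eps{\varepsilon}
\def\sign{{\rm sign\,}}
\def\proof{\medskip\noindent{\bf Proof.} }
\def\qed{\hfill $\Box$\medskip}

\begin{document}

\title{On the Markov inequality for splines with arbitrary knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best constant in the inequality
$$
   \|s^{(k)}\| \le C\,\|s\|
$$
for the max-norm of splines of any degree with arbitrary fixed knots on a
finite interval. It equals $\|T^{(k)}\|$, where $T$ is the equioscillating
Chebyshev spline. Thus V.\,Markov's theorem on polynomials holds for spline
spaces as well.

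More precisely, if the splines are of class $C^k$ and $\|s\|\le 1$, then
between two neighbouring extremal points of $T^{(k)}$ the value
$|s^{(k)}(x)|$ does not exceed the larger of the two extrema in modulus.
For equidistant knots, we show that these extrema grow towards the
end-points, so that on $[-1,1]$ the inequality takes the classical form
$$
   \|s^{(k)}\| \le |T^{(k)}(1)|\,\|s\|\,.
$$
No explicit formulas for the extremal functions are used, and the polynomial
case is proved along with the rest.
\end{abstract}


\section{Introduction and statement of the results}


Let $\|\cdot\|$ be the norm of $L_\infty[a,b]$, and let $\PP_m$ be the space
of real polynomials of degree at most $m$. Given knots
$$
   a < \xi_1 \le \cdots \le \xi_N < b, \qquad N \ge 0,
$$
none of them repeated more than $m$ times, let $S$ be the space of splines of
degree $m$ with these knots. It is spanned by $\PP_m$ and the functions
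$(t-\xi)_+^{m-j}$, where $\xi$ is a knot and $j\ge0$ is less than its
multiplicity. Throughout,
$$
   n := m+N, \qquad \dim S = n+1\,.
$$
There is a unique $T\in S$, the {\it Chebyshev spline}, such that
$$
   \|T\| = 1, \qquad T(z_j) = (-1)^{n-j}
   \quad\mbox{for some}\quad a \le z_0 < \cdots < z_n \le b
$$
(Demko \cite{D}, M{\o}rken \cite{Mo}; see also de Boor \cite{dB}). We are
concerned with the {\it Markov function}
$$
   M_k(x) := \max\,\{|s^{(k)}(x)| : s \in S,\ \|s\|\le 1\}
$$
and with its supremum, which is the best constant in
$\|s^{(k)}\|\le C\|s\|$.

If $N=0$, then $T$ is the Chebyshev polynomial, and V.\,Markov \cite{M} proved
in 1892 that $C=\|T^{(k)}\|$. Shadrin \cite{S1} surveys the known proofs and
the problems around this theorem. For estimates inside the interval, the
critical values of $T^{(k)}$ come into play. The largest of them was studied
by Naidenov, Nikolov and Shadrin \cite{NNS}, with a view to Markov and
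Landau--Kolmogorov inequalities. We ask whether $T$ and the critical values of
its derivatives keep this role when knots are present.

The earlier results for splines that we know of are as follows. The Chebyshev
spline maximises the modulus of each B-spline coefficient over the unit ball of
$S$ (see \cite{dB}). This settles the cases $k=m$ and $k=m-1$, in which the
norm of $s^{(k)}$ is the largest modulus of its coefficients. For equidistant
knots on the circle or on the whole line, the Euler spline is extremal for all
$k$. This goes back to Tikhomirov, Subbotin and de Boor--Schoenberg, see
\cite{BS}, \cite{KLB}, and \cite{Ko} for other norms; here the case $k=m$
implies the others through Kolmogorov's inequality. Bojanov and Naidenov
\cite{BN} obtained exact Markov-type inequalities on a finite interval within
the class of oscillating perfect splines.

The general case presents two difficulties. There is neither a formula nor a
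differential equation for $T$. Also, the maximum of $M_k$ may lie inside the
interval (see Section~\ref{rem}), so a comparison with the end-points cannot
work.

\medskip
1) The main result answers the question for all degrees and all knots. The
condition on multiplicities says only that $S \subset W^k_\infty[a,b]$.

\begin{theorem}\label{t1}
Let $1\le k\le m$, and let every knot have multiplicity at most $m+1-k$. Then
\begin{equation}\label{main}
   \|s^{(k)}\| \le \|T^{(k)}\|\,\|s\| \qquad \mbox{for all } s \in S\,.
\end{equation}
\end{theorem}

2) The next theorem is a local form of \eqref{main}. Let $k\le m-1$, and let
the multiplicities be at most $m-k$, so that $S\subset C^k[a,b]$. Then
$T^{(k)}$ has exactly $n-k-1$ interior local extrema and is strictly monotone
between them (see Section~\ref{lim}). We list their abscissae together with
the end-points,
$$
   a=\omega_0 < \omega_1 < \cdots < \omega_{n-k} = b,
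   \qquad h_i := |T^{(k)}(\omega_i)|\,.
$$

\begin{theorem}\label{t2}
Let $1\le k\le m-1$, and let every knot have multiplicity at most $m-k$. Then
$M_k(\omega_i)=h_i$ for all $i$, and
\begin{equation}\label{local}
   M_k(x) \le \max\,\{h_{i-1},h_i\}, \qquad x\in[\omega_{i-1},\omega_i]\,.
\end{equation}
\end{theorem}

3) For Chebyshev polynomials, the growth of $h_i$ towards the end-points is
usually derived from a differential equation. We obtain it for all Chebyshev
splines with equidistant knots by a reflection argument.

\begin{theorem}\label{t3}
Let $[a,b]=[-1,1]$ and $\xi_i = -1+\frac{2i}{N+1}$. Then, for $1\le k\le m$,
\begin{equation}\label{equi}
   \|s^{(k)}\| \le |T^{(k)}(1)|\,\|s\| \qquad \mbox{for all } s \in S\,.
\end{equation}
If $k\le m-1$, then $h_{n-k-i}=h_i$, and $h_{i-1}\le h_i$ for
$i>\frac{n-k}{2}$. Hence, whenever $\omega_i\ge0$,
\begin{equation}\label{inner}
   \max_{|x|\le\omega_i} M_k(x) = |T^{(k)}(\omega_i)|\,.
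\end{equation}
\end{theorem}

In particular, for $n\ge k+2$, removing the two outermost intervals
$[\omega_{i-1},\omega_i]$ multiplies the Markov constant by exactly
$h_{n-k-1}/h_{n-k}$. For $N=0$ this ratio is the quantity $\tau_{n,k}$ of
\cite{NNS}.

\medskip
The overall plan is V.\,Markov's: we show that the Markov function has no
local maximum at a point where $T$ is not extremal. His computation rests on
algebraic relations for Zolotarev polynomials, which have no counterpart for
splines. We replace them by the following observation. If $\ell\in S$ has $n$
zeros and $s\in S$ is arbitrary, then $\ell+cs'$ obeys the same bound for the
number of zeros as the elements of $S$, although in general it does not belong
to $S$.

Section~\ref{sm} introduces smoothed splines and proves this observation for
them. Section~\ref{ex} describes the extremal functions other than the
Chebyshev one, and Section~\ref{lm} shows that they never produce a local
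maximum. Theorems~\ref{t1}--\ref{t2} are deduced in Section~\ref{lim}, and
Theorem~\ref{t3} in Section~\ref{eq}.


\section{Smoothed splines and their zeros}\label{sm}


To avoid degenerate cases, we use the Gaussian smoothing which is customary in
the theory of total positivity \cite{K}. Fix $\eps>0$ and set
$$
   G(t) := G_\eps(t) := \frac{1}{\eps\sqrt{2\pi}}\,e^{-t^2/2\eps^2},
   \qquad \varphi := G * \frac{t_+^m}{m!}\,.
$$
Then $\varphi^{(m+1)}=G$. The function $\varphi$ and all its derivatives tend
to zero at $-\infty$. The same holds at $+\infty$ after we subtract from
$\varphi$ the polynomial $G*\frac{t^m}{m!}\in\PP_m$.

In Sections \ref{sm}--\ref{lm} the knots are simple,
$\xi_1<\cdots<\xi_N$, and we work in the $(n+1)$-dimensional space of entire
functions
\begin{equation}\label{U}
   U := \PP_m + {\rm span}\,\{\varphi(\cdot-\xi_i)\}_{i=1}^N\,.
\end{equation}
For $g\in U$, let $J_i(g)$ be the coefficient of $\varphi(\cdot-\xi_i)$. Then
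\begin{equation}\label{step}
   g^{(m)} = G*\lambda_g\,, \qquad
   g^{(m+1)} = G*\sum_{i=1}^N J_i(g)\,\delta_{\xi_i}\,,
\end{equation}
where $\delta_\xi$ is the unit mass at $\xi$, and $\lambda_g$ is a step
function on $\R$ with the jumps $J_i(g)$ at $\xi_i$.

We write $Z(f)$ for the number of zeros of a real analytic function $f$ on the
whole line, counted with multiplicities. By a {\it measure} we mean the sum of
a bounded density and finitely many point masses. Its number of sign changes
$V(\sigma)$ is the least $q$ such that $\R$ can be split into $q+1$
consecutive intervals (single points are allowed) on each of which
$\sigma\ge0$ or $\sigma\le0$. The first lemma is Laguerre's rule of signs.

\begin{lemma}\label{lag}
If $\sigma\ne0$, then $Z(G*\sigma)\le V(\sigma)$.
\end{lemma}

\proof
We have $(G*\sigma)(t)=G(t)\int e^{t\xi/\eps^2}e^{-\xi^2/2\eps^2}d\sigma(\xi)$,
and there are no zeros if $V(\sigma)=0$. Otherwise, let $\xi_*$ be a common
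end-point of two adjacent intervals of the splitting. Multiply the integral by
$e^{-t\xi_*/\eps^2}$ and differentiate. At most one zero is lost, and $d\sigma$
is replaced by the non-zero measure $(\xi-\xi_*)\,d\sigma$, which has fewer
sign changes. Polynomial factors do not affect convergence, so this step can
be repeated until no sign changes remain.
\qed

We also need Rolle's theorem with an account of multiple zeros. For a
non-constant real analytic $f$ we have $Z(f')\ge Z(f)-1$, and
\begin{equation}\label{rolle}
   Z(f') \ge Z(f)+1 \quad
   \mbox{if $f'$ has a multiple zero at a point where $f\ne0$.}
\end{equation}
Indeed, $f'$ has an odd number of zeros strictly between two consecutive zeros
of $f$. So such a multiple zero adds at least two to the usual count, whether
or not it lies between zeros of $f$.

\begin{lemma}\label{mult}
Let $f$ be real analytic with $Z(f^{(m)})\le N$. Then $Z(f^{(j)})\le n-j$ for
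$0\le j\le m$. If $1\le j\le m$ and $f^{(j)}$ has a multiple zero at $x$, then
either $Z(f)\le n-2$, or $x$ is a zero of $f$ of multiplicity at least $j+2$.
\end{lemma}

\proof
The first claim is Rolle's theorem. If $f^{(i)}(x)\ne0$ for some $i<j$, take
the largest such $i$ and apply \eqref{rolle} to $f^{(i)}$. This gives
$N\ge Z(f)-m+2$.
\qed

For $g\in U$, either $g\in\PP_{m-1}$, or $Z(g^{(m)})\le N$ by \eqref{step} and
Lemma~\ref{lag}. In both cases,
\begin{equation}\label{haar}
   Z(g^{(j)}) \le n-j \qquad\mbox{if }\ 0\le j\le m, \quad g^{(j)}\not\equiv0\,.
\end{equation}
In particular, $U$ is a Chebyshev space. Hence it contains a function $T_U$,
unique up to sign, which has norm $1$ and takes the values $\pm1$ alternately
at $n+1$ points of $[a,b]$, see \cite[Chapter II, \S10]{KS}.

The next lemma is the observation announced in the introduction.

\begin{lemma}\label{pencil}
Let $\ell\in U$ and $Z(\ell)=n$. Then the $N+1$ values of $\lambda_\ell$ are
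non-zero and alternate in sign. For all $s\in U$ and $c\in\R$, the function
$$
   w := \ell + c\,s'
$$
satisfies $Z(w^{(m)})\le N$, and it has the same sign as $\ell$ near $+\infty$
and near $-\infty$.
\end{lemma}

\proof
Since $n\ge m$, we have $\ell\notin\PP_{m-1}$, and
$V(\lambda_\ell)\ge Z(\ell^{(m)})\ge N$. This proves the first claim. By
\eqref{step},
$$
   w^{(m)} = G*\sigma, \qquad
   \sigma := \lambda_\ell(t)\,dt + c\sum_{i=1}^N J_i(s)\,\delta_{\xi_i}\,.
$$
Each point mass is located where $\lambda_\ell$ changes sign. Whatever its own
sign, it can be attached to one of the two adjacent intervals. Thus
$V(\sigma)=N$, and Lemma~\ref{lag} applies. Finally, $w^{(m)}$ and
$\ell^{(m)}$ have the same non-zero limits at $\pm\infty$, and these limits
determine the signs of $w$ and $\ell$ there.
\qed


\section{Extremal functions other than \boldmath{$T_U$}}\label{ex}


Fix $1\le k\le m$, and set
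$$
   M_U(x) := \max\,\{g^{(k)}(x) : g\in U,\ \|g\|\le1\}, \qquad x\in[a,b]\,.
$$
This function is continuous, and it is positive because $t^k\in U$. We call
$s\in U$ {\it extremal at $x$} if $\|s\|=1$ and $s^{(k)}(x)=M_U(x)$.

\begin{lemma}\label{zol}
Let $s$ be extremal at $x\in[a,b]$, and let $s\ne\pm T_U$.
\begin{enumerate}
\item
There are exactly $n$ points $t_1<\cdots<t_n$ in $[a,b]$ with $|s(t_j)|=1$.
The values $s(t_j)$ alternate in sign, and $t_1<x<t_n$.

\item
There are numbers $\mu_j$ with $\sign\mu_j=s(t_j)$ such that
\begin{equation}\label{dual}
   g^{(k)}(x) = \sum_{j=1}^n \mu_j\,g(t_j) \qquad\mbox{for all } g\in U\,.
\end{equation}

\item
There is $\ell\in U$ with $Z(\ell)=n$ which vanishes at $t_1,\ldots,t_n$ and
satisfies
\begin{equation}\label{L}
   \ell^{(k)}(x)=0, \qquad
   A_j := \mu_j\,\ell'(t_j) > 0, \qquad
   L := \ell^{(k+1)}(x) \ge \sum_{j=1}^n A_j\,.
\end{equation}
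\end{enumerate}
\end{lemma}

\proof
The function $s$ is not constant, so $|s|=1$ at finitely many points
$t_1<\cdots<t_p$ of $[a,b]$, and $s'$ vanishes at $t_2,\ldots,t_{p-1}$. Suppose
that $p\ge n+1$. By \eqref{haar}, then $p=n+1$ and $s'$ has no other zeros. So
the values $s(t_j)$ alternate and $s=\pm T_U$, which is excluded. Hence
$p\le n$.

By the Hahn--Banach theorem, the functional $g\mapsto g^{(k)}(x)$ on $U$ is
represented by a Borel measure on $[a,b]$ of total variation $M_U(x)$. As $s$
is extremal, this measure is $\sum\mu_j\delta_{t_j}$ with $\mu_js(t_j)\ge0$.
Thus the functional
$$
   \Lambda g := g^{(k)}(x) - \sum_{j=1}^p \mu_j\,g(t_j),
$$
defined for all smooth $g$, vanishes on $U$.

The sum $\sum\mu_jg(t_j)$ vanishes on $\PP_{k-1}$ but not on $\PP_k$. Therefore
$p\ge k+1$, and this sum is a non-trivial combination of divided differences,
\begin{equation}\label{dd}
   \sum_{j=1}^p \mu_j\,g(t_j)
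 = \sum_{i=1}^{p-k}\alpha_i\,[t_i,\ldots,t_{i+k}]\,g
 = \int g^{(k)}(t)\,\nu(t)\,dt, \qquad
   \nu := \sum_{i=1}^{p-k}\alpha_iB_i\,.
\end{equation}
Here $B_i\ge0$ are the B-splines which serve as Peano kernels of these
differences. So
$$
   \Lambda g = \int g^{(k)}d\rho, \qquad \rho := \delta_x-\nu(t)\,dt\,.
$$
A spline has no more sign changes than its sequence of B-spline coefficients
\cite[Chapter XI]{dB1}, hence $V(\nu)\le p-k-1$. The point mass adds at most
two sign changes, and at most one if $x\notin(t_1,t_p)$.

Consider now
$$
   F(\xi) := \Lambda\big[\varphi(\cdot-\xi)\big], \qquad \xi\in\R\,.
$$
With $r:=m+1-k$, we have $(-1)^rF^{(r)}=G*\rho\not\equiv0$. Since $\Lambda$
vanishes on $\PP_m$, the function $F$ and all its derivatives tend to zero at
$\pm\infty$. So each differentiation increases the number of zeros by at least
one. As $F$ vanishes at all the knots, Lemma~\ref{lag} gives
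$$
   n-k+1 = N+r \le Z(F)+r \le Z(G*\rho) \le V(\rho) \le V(\nu)+2 \le p-k+1\,.
$$
Because $p\le n$, all these inequalities are equalities. We conclude that
$p=n$, that $t_1<x<t_n$, that the $\alpha_i$ are non-zero and alternate in
sign, and that $\xi_1,\ldots,\xi_N$ are the only zeros of $F$, all of them
simple.

Set $\gamma:=\sign\alpha_{n-k}$. For $i\le j\le i+k$, the coefficient of
$g(t_j)$ in $\alpha_i[t_i,\ldots,t_{i+k}]g$ has the sign $\gamma(-1)^{n-j}$,
which does not depend on $i$. So, by \eqref{dd},
\begin{equation}\label{sg}
   s(t_j) = \sign\mu_j = \gamma\,(-1)^{n-j}\,.
\end{equation}
Claims 1 and 2 are proved.

Take a non-zero $\ell\in U$ which vanishes at $t_1,\ldots,t_n$. By \eqref{haar}
these zeros are simple and there are no others, so we may assume that
$\gamma\ell>0$ on $(t_n,\infty)$. Then $A_j>0$ by \eqref{sg}, and
$\ell^{(k)}(x)=0$ by \eqref{dual}. Since $\Lambda$ vanishes on $\PP_m$, we have
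\begin{equation}\label{knots}
   L-\sum_{j=1}^n A_j = \Lambda\ell' = -\sum_{i=1}^N J_i(\ell)\,F'(\xi_i)\,,
\end{equation}
and it remains to find the signs on the right-hand side.

By Lemma~\ref{pencil} the values of $\lambda_\ell$ alternate, and the last one
has the sign $\gamma$ of $\ell$ near $+\infty$. Hence
$$
   \sign J_i(\ell)=\gamma\,(-1)^{N-i}\,.
$$
The support of $\rho$ ends at $t_n>x$, and just to the left of $t_n$ the
density of $\rho$ is $-\alpha_{n-k}B_{n-k}$. Therefore $G*\rho$ has the sign
$-\gamma$ near $+\infty$. Integrating $r$ times from $+\infty$, we see that the
same is true of $F$. Hence
$$
   \sign F'(\xi_i)=-\gamma\,(-1)^{N-i}\,.
$$
Thus the right-hand side of \eqref{knots} is non-negative.
\qed


\section{Local maxima of the Markov function}\label{lm}


\begin{proposition}\label{max}
If $x$ is an end-point of $[a,b]$ or a point of local maximum of $M_U$, then
$M_U(x)=|T_U^{(k)}(x)|$.
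\end{proposition}

\proof
Assume that some $s\ne\pm T_U$ is extremal at $x$, and use the notation of
Lemma~\ref{zol}. Since $t_1<x<t_n$, the point $x$ is not an end-point. So it is
an interior local maximum of $M_U$, hence of $s^{(k)}\le M_U$, and
$$
   s^{(k+1)}(x)=0, \qquad \kappa := -s^{(k+2)}(x)\ge0\,.
$$

{\bf 1) The second variation.}
The function $s$ has at least $n-1$ zeros, and $Z(s')\le n-1$. By
\eqref{rolle}, none of the $t_j$ is a multiple zero of $s'$. So for each $j$
either $s'(t_j)=0$ and $s(t_j)s''(t_j)<0$, or $t_j\in\{a,b\}$ and
$s'(t_j)\ne0$. Set
$$
   d_j := -\frac{\ell'(t_j)}{s''(t_j)} \quad\mbox{in the first case},
   \qquad d_j := 0 \quad\mbox{in the second}.
$$
Choose $u\in U$ with $u(t_j)=-\frac12\,d_j\,\ell'(t_j)$ for all $j$, and
consider, for small $\eta$,
$$
   s_\eta := s+\eta\,\ell+\eta^2u \in U\,.
$$
Outside fixed small neighbourhoods of the points $t_j$, we have $|s_\eta|<1$ on
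$[a,b]$. In the first case, the maximum of $|s_\eta|$ over a neighbourhood of
$t_j$ in $\R$ is attained at $t_j+\eta d_j+\OO(\eta^2)$, where $s_\eta$ equals
$$
   s(t_j)+\eta^2\Big[\tfrac12\,s''(t_j)\,d_j^2+\ell'(t_j)\,d_j+u(t_j)\Big]
   +\OO(\eta^3) = s(t_j)+\OO(\eta^3)\,.
$$
In the second case, the maximum over a neighbourhood of $t_j$ in $[a,b]$ is
attained at $t_j$ and equals $1$. Hence $\|s_\eta\|\le1+\OO(\eta^3)$. Since $x$
is a local maximum of $M_U$, it follows that, for any fixed $c\in\R$,
$$
   s_\eta^{(k)}(x+c\eta) \le M_U(x)+\OO(\eta^3)\,.
$$
On the other hand, $s^{(k+1)}(x)=\ell^{(k)}(x)=0$, and
$u^{(k)}(x)=-\frac12\sum A_jd_j$ by \eqref{dual}. So
$$
   s_\eta^{(k)}(x+c\eta)
 = M_U(x)+\frac{\eta^2}{2}\Big[2cL-\kappa c^2-\sum_{j=1}^nA_jd_j\Big]
   +\OO(\eta^3)\,.
$$
The expression in brackets is therefore non-positive for every $c$. As $L>0$,
this forces $\kappa>0$, and with $c:=L/\kappa>0$ we obtain
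\begin{equation}\label{nec}
   c\,L \le \sum_{j=1}^n A_j\,d_j\,.
\end{equation}

{\bf 2) Comparison of the displacements.}
Under the perturbation, the maximum of $s^{(k)}$ moves with the speed $c$, and
the points $t_j$ move with the speeds $d_j$. We claim that
\begin{equation}\label{speed}
   d_j < c, \qquad j=1,\ldots,n\,.
\end{equation}
Set $w:=\ell+cs'$. By the choice of $c$,
$$
   w^{(k)}(x)=w^{(k+1)}(x)=0, \qquad w(t_2)=\cdots=w(t_{n-1})=0\,.
$$
By Lemma~\ref{pencil}, we may apply Lemma~\ref{mult} to $w$; in particular,
$Z(w)\le n$.

Suppose that $x$ is a zero of $w$ of multiplicity at least $k+2$. This is
compatible with $Z(w)\le n$ only if $k=1$ and $x$ is one of
$t_2,\ldots,t_{n-1}$. But then $M_U(x)=s'(x)=0$, which is false. So
Lemma~\ref{mult} yields $Z(w)\le n-2$. Thus $t_2,\ldots,t_{n-1}$ are the only
zeros of $w$, and they are simple.

In particular, $cs'(t_j)=w(t_j)\ne0$ for $j=1$ and $j=n$. Hence $t_1=a$,
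$t_n=b$ and $d_1=d_n=0<c$. Since $|s|\le1$ on $[a,b]$, the value $w(b)=cs'(b)$
has the sign of $s(t_n)$. Moving from $b$ to the left through the simple zeros
of $w$, we find that
$$
   \sign w'(t_j) = s(t_{j+1}) = -s(t_j) = \sign s''(t_j), \qquad 2\le j\le n-1\,.
$$
As $w'(t_j)=(c-d_j)\,s''(t_j)$, this proves \eqref{speed}.

Finally, \eqref{speed} and \eqref{L} give
$\sum A_jd_j<c\sum A_j\le cL$, in contradiction with \eqref{nec}.
\qed

The following complement is needed for Theorem~\ref{t2}. For polynomials it is
a well-known consequence of V.\,Markov's lemma on interlacing zeros, see
\cite{S1}.

\begin{lemma}\label{crit}
If $k\le m-1$, $\omega\in[a,b]$ and $T_U^{(k+1)}(\omega)=0$, then
$M_U(\omega)=|T_U^{(k)}(\omega)|$.
\end{lemma}

\proof
Otherwise there is $g\in U$ with $\|g\|<1$ and
$g^{(k)}(\omega)=T_U^{(k)}(\omega)$. The function $\ell:=T_U-g$ has the sign of
$T_U$ at its $n+1$ alternation points. So it has $n$ zeros between these
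points, and no others.

Since $T_U$ has $n$ simple zeros, Lemma~\ref{mult} shows that
$T_U^{(k+2)}(\omega)\ne0$. Hence we can choose $c$ so that
$w:=\ell+c\,T_U'$ satisfies $w^{(k)}(\omega)=w^{(k+1)}(\omega)=0$. Now
$w=\ell$ at the $n-1$ inner alternation points, and by Lemma~\ref{pencil} the
signs of $w$ and $\ell$ agree near $\pm\infty$. Thus $w$ has $n$ distinct
zeros, which are simple because $Z(w)\le n$. By Lemma~\ref{mult}, $w^{(k)}$
cannot have a multiple zero, a contradiction.
\qed


\section{Proof of Theorems \ref{t1}--\ref{t2}}\label{lim}


We return to the space $S$, with multiplicities at most $m+1-k$, and extend
each spline to $\R$ by its first and last polynomial pieces. The space
$G_\eps*S$ is spanned by $\PP_m$ and the functions $\varphi^{(j)}(\cdot-\xi)$,
where $\xi$ is a knot and $j$ is less than its multiplicity. Replace each of
the latter by the difference quotient
$$
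   h^{-j}\sum_{i=0}^j(-1)^i\binom{j}{i}\,\varphi(\cdot-\xi-ih)\,.
$$
If $h=h(\eps)>0$ is small enough, we obtain a space $U_\eps$ of the form
\eqref{U}, with $N$ simple knots, and a linear bijection
$R_\eps:S\to U_\eps$ such that
$$
   \|R_\eps s-G_\eps*s\|_{C^k[a,b]} \le \eps\,\|s\|, \qquad s\in S\,.
$$
We have $(G_\eps*s)^{(k)}=G_\eps*s^{(k)}$, where $s^{(k)}$ is a piecewise
polynomial which is continuous at $a$ and $b$. As $S$ is finite-dimensional,
it follows that if $s_\eps\to s$ in $S$ as $\eps\to0$, then
\begin{itemize}
\item[(a)] $R_\eps s_\eps\to s$ uniformly on $[a,b]$;
\item[(b)] $(R_\eps s_\eps)^{(k)}\to s^{(k)}$ at all points of $[a,b]$ other
than the knots, and uniformly if $S\subset C^k$;
\item[(c)] $\limsup\|(R_\eps s_\eps)^{(k)}\|\le\|s^{(k)}\|$.
\end{itemize}

Let $T_\eps:=T_{U_\eps}$. By (a), the splines $R_\eps^{-1}T_\eps$ stay bounded
as $\eps\to0$. Any limit point of them has norm $1$ and takes the values
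$\pm1$ alternately at $n+1$ points; these points remain distinct because the
convergence is uniform and the limit is continuous. So, with a suitable choice
of signs, we have $R_\eps^{-1}T_\eps\to T$ along a sequence $\eps\to0$.

\medskip\noindent
{\bf Proof of Theorem~\ref{t1}.}
Proposition~\ref{max}, applied at a point where $M_{U_\eps}$ is largest, gives
$$
   |(R_\eps s)^{(k)}(x)| \le \|T_\eps^{(k)}\|\,\|R_\eps s\|, \qquad x\in[a,b]\,.
$$
By (a)--(c), we get $|s^{(k)}(x)|\le\|T^{(k)}\|\,\|s\|$ for every $x$ which is
not a knot.
\qed

\noindent
{\bf Proof of Theorem~\ref{t2}.}
We first justify the description of $T^{(k)}$ given in the introduction. By
Rolle's theorem, $T^{(k+1)}$ is a non-zero spline with at least $n-k-1$ sign
changes. It is a combination of $n-k$ B-splines, so all its coefficients are
non-zero and it has exactly $n-k-1$ sign changes. By the local linear
independence of B-splines, it does not vanish on any interval. Hence $T^{(k)}$
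has strict local extrema at $\omega_1,\ldots,\omega_{n-k-1}$ and is strictly
monotone between them.

Since $T_\eps^{(k)}\to T^{(k)}$ uniformly, $T_\eps^{(k+1)}$ has zeros
$\omega_i^\eps\to\omega_i$, $1\le i\le n-k-1$. By \eqref{haar} it has no
others. Put $\omega_0^\eps:=a$, $\omega_{n-k}^\eps:=b$ and
$h_i^\eps:=|T_\eps^{(k)}(\omega_i^\eps)|$, so that $h_i^\eps\to h_i$.
Proposition~\ref{max} and Lemma~\ref{crit} show that
$$
   M_{U_\eps}(\omega_i^\eps)=h_i^\eps, \qquad 0\le i\le n-k\,.
$$
The maximum of $M_{U_\eps}$ over $[\omega_{i-1}^\eps,\omega_i^\eps]$ is
attained at an end of this interval or at a local maximum. In both cases it is
a value of $|T_\eps^{(k)}|$ on this interval, where $T_\eps^{(k)}$ is monotone.
Therefore
$$
   M_{U_\eps}(x)\le\max\,\{h_{i-1}^\eps,h_i^\eps\},
   \qquad x\in[\omega_{i-1}^\eps,\omega_i^\eps]\,.
$$
Apply the last two relations to $R_\eps s$ and let $\eps\to0$. By (a) and (b),
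we obtain $M_k(\omega_i)\le h_i$ and \eqref{local}. The inequality
$M_k(\omega_i)\ge h_i$ is clear.
\qed


\section{Proof of Theorem \ref{t3}}\label{eq}


The knots are symmetric, so by uniqueness $T$ is even or odd. In particular,
$\omega_{n-k-i}=-\omega_i$ and $h_{n-k-i}=h_i$.

We compare $T$ with its reflection in a point $c\in[0,1)$. For $|\theta|<1$ and
$0\le j\le m$, set
$$
   D_j(t) := \left\{\begin{array}{ll}
     \big(1-(-1)^j\theta\big)\,T^{(j)}(t), & -1\le t\le c\,, \\[1mm]
     T^{(j)}(t)-(-1)^j\theta\,T^{(j)}(2c-t), & c<t\le1\,.
   \end{array}\right.
$$
For $j\le m-1$, the function $D_j$ is continuous, and on each side of $c$ its
derivative is a positive multiple of $D_{j+1}$. Since $2c-t\in[-1,1]$ for
$t\in[c,1]$, the function $D_0$ has the sign of $T$ at $z_0,\ldots,z_n$. By
Rolle's theorem,
\begin{equation}\label{low}
   D_j \mbox{ has at least $n-j$ sign changes in } (-1,1), \qquad 0\le j\le m\,.
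\end{equation}

{\bf 1) The derivative of order \boldmath{$m$}.}
The step function $T^{(m)}$ is non-zero and changes sign at each knot. Let
$c\ge0$ be a knot. The reflection maps knot intervals to knot intervals, so
$D_m$ is constant on each of the $N+1$ of them. By \eqref{low}, none of these
constants is zero. As this holds for all $|\theta|<1$, we get
$|T^{(m)}(c+)|\ge|T^{(m)}(c-)|$. So $|T^{(m)}(t)|$ is a non-decreasing function
of $|t|$. Together with Theorem~\ref{t1}, this proves \eqref{equi} for $k=m$.

\medskip
{\bf 2) The derivatives of order \boldmath{$k\le m-1$}.}
Let now $c\in[0,1)$ be arbitrary. For $t>c$ we have $|2c-t|\le t$. By step 1,
$D_m$ has the sign of $T^{(m)}$ outside a finite set, so it changes sign
exactly at the $N$ knots.

Consequently, for $j\le m-1$, the function $D_j$ does not vanish on any
interval, and $D_{j+1}$ changes sign strictly between any two zeros of $D_j$.
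By downward induction, $D_j$ has at most $n-j$ distinct zeros in $[-1,1]$. In
view of \eqref{low}, it has exactly $n-j$, and all of them are sign changes in
$(-1,1)$. The $n-j-1$ sign changes of $D_{j+1}$ then lie one in each open
interval between consecutive zeros of $D_j$. Hence
\begin{equation}\label{nz}
   D_k(t)\ne0 \quad\mbox{if $t=1$, or if $D_{k+1}$ changes sign at $t$.}
\end{equation}

Let $i>\frac{n-k}{2}$, and take $c:=\frac12(\omega_{i-1}+\omega_i)\in[0,1)$. We
check that \eqref{nz} applies at $t=\omega_i$. This is clear if $\omega_i=1$.
Otherwise, both $\omega_{i-1}$ and $\omega_i$ are interior points. If $k=m-1$,
then $\omega_i$ is a knot. If $k\le m-2$, then $T^{(k+1)}$ vanishes at both
points, so $\omega_i$ is a zero of $D_{k+1}$, hence a sign change. Thus, in all
cases,
$$
   T^{(k)}(\omega_i)\ne(-1)^k\,\theta\,T^{(k)}(\omega_{i-1})
   \qquad\mbox{for all } |\theta|<1\,,
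$$
which implies $h_{i-1}\le h_i$. Now \eqref{equi} and \eqref{inner} follow from
Theorem~\ref{t2}.
\qed


\section{Remarks}\label{rem}


\textbf{1.} For general knots, $\|T^{(k)}\|$ in \eqref{main} cannot be replaced
by an end-point value. Let $m+1$ simple knots lie in an interval of length $h$
which shrinks to an interior point, and let there be no other knots. An
integrated B-spline gives $s\in S$ which rises from $-1$ to $1$ on that
interval and is constant on either side of it. Hence
$\|T^{(k)}\|\ge\|s^{(k)}\|\ge2\,k!\,h^{-k}$. But $T^{(k)}(a)$ and $T^{(k)}(b)$
stay bounded as $h\to0$, by the polynomial Markov inequality on the first and
last knot intervals.
\smallskip

\textbf{2.} Let $s$ belong to a tensor product of spline spaces with Chebyshev
splines $T_1,\ldots,T_d$, and let each order $k_i$ be zero or satisfy the
assumption of Theorem~\ref{t1} for the $i$-th space. Applying \eqref{main} in
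one variable at a time, we get
$$
   \|\partial_1^{k_1}\cdots\partial_d^{k_d}s\|
   \le \|T_1^{(k_1)}\|\cdots\|T_d^{(k_d)}\|\;\|s\|\,,
$$
with equality for $T_1\otimes\cdots\otimes T_d$. This is the sharp inverse
inequality in the max-norm on an arbitrary rectangular grid. The constants can
be computed, because $T$ is found by the Remez algorithm \cite{dB}.
\smallskip

\textbf{3.} The knots are fixed throughout this paper. In the
Landau--Kolmogorov problem on a finite interval \cite{P}, \cite{S2}, which was
one motivation of \cite{NNS}, the extremal functions are perfect splines with
free knots. Our theorems make no assertion about that problem.


\begin{thebibliography}{99}

\bibitem{BN}
B.\,Bojanov, N.\,Naidenov, Exact Markov-type inequalities for oscillating
perfect splines, {\it Constr. Approx.} {\bf 18} (2002), 37--59.

\bibitem{dB}
C.\,de Boor, The exact condition of the B-spline basis may be hard to
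determine, {\it J. Approx. Theory} {\bf 60} (1990), 344--359.

\bibitem{dB1}
C.\,de Boor, {\it A Practical Guide to Splines}, revised ed., Springer, New
York, 2001.

\bibitem{BS}
C.\,de Boor, I.\,J.\,Schoenberg, Cardinal interpolation and spline functions
VIII. The Budan--Fourier theorem for splines and applications, in: {\it Spline
Functions}, Lecture Notes in Math. 501, Springer, Berlin, 1976, 1--79.

\bibitem{D}
S.\,Demko, On the existence of interpolating projections onto spline spaces,
{\it J. Approx. Theory} {\bf 43} (1985), 151--156.

\bibitem{K}
S.\,Karlin, {\it Total Positivity}, Vol. I, Stanford University Press, 1968.

\bibitem{KS}
S.\,Karlin, W.\,J.\,Studden, {\it Tchebycheff Systems: With Applications in
Analysis and Statistics}, Interscience, New York, 1966.

\bibitem{Ko}
V.\,A.\,Kofanov, On exact Bernstein-type inequalities for splines,
{\it Ukra\"{\i}n. Mat. Zh.} {\bf 58} (2006), 1357--1367.

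\bibitem{KLB}
N.\,P.\,Korneichuk, A.\,A.\,Ligun, V.\,F.\,Babenko, {\it Extremal Properties of
Polynomials and Splines}, Nova Science, New York, 1996.

\bibitem{M}
V.\,A.\,Markov, \"Uber Polynome, die in einem gegebenen Intervalle m\"oglichst
wenig von Null abweichen, {\it Math. Ann.} {\bf 77} (1916), 213--258 (Russian
original, 1892).

\bibitem{Mo}
K.\,M{\o}rken, {\it On Two Topics in Spline Theory: Discrete Splines and the
Equioscillating Spline}, Master's thesis, University of Oslo, 1984.

\bibitem{NNS}
N.\,Naidenov, G.\,Nikolov, A.\,Shadrin, On the largest critical value of
$T_n^{(k)}$, arXiv:1710.06120 (2017).

\bibitem{P}
A.\,Pinkus, Some extremal properties of perfect splines and the pointwise
Landau problem on the finite interval, {\it J. Approx. Theory} {\bf 23} (1978),
37--64.

\bibitem{S1}
A.\,Shadrin, Twelve proofs of the Markov inequality, in: {\it Approximation
Theory: A Volume Dedicated to Borislav Bojanov}, Marin Drinov Acad. Publ.
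House, Sofia, 2004, 233--299.

\bibitem{S2}
A.\,Shadrin, The Landau--Kolmogorov inequality revisited, {\it Discrete Contin.
Dyn. Syst.} {\bf 34} (2014), 1183--1210.

\end{thebibliography}

\end{document}
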